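\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\op}[1]{\mathopen{]}#1\mathclose{[}}

\begin{document}

\title[The existence threshold for a Minkowski-curvature equation]{The existence threshold for an indefinite Minkowski-curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive $T$-periodic solutions of
\[
\Biggl(\frac{u'}{\sqrt{1-(u')^2}}\Biggr)'+\lambda a(t)g(u)=0,
\]
where $a$ changes sign and has negative mean, and $g(u)=u^p$ or $g(u)=u^p/(1+u^{p-q})$, with $0\le q\le1<p$. Boscaggin and Feltrin proved that there is no solution for $\lambda<\lambda_*$ and that there are two for $\lambda>\lambda^*$. We ask whether these thresholds coincide. We prove that $\lambda^*\le\frac{p+1}{2}\lambda_*$ for every integrable weight, and that $\lambda^*=\lambda_*$ for even weights with one positive hump. In general, however, equality is false: for every $p>1$ and every $N$, there is an even trigonometric polynomial $a$ for which the set of $\lambda$ admitting a positive solution has more than $N$ connected components.
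\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the set of parameters $\lambda>0$ for which the equation
\begin{equation}\label{E}
(\varphi(u'))'+\lambda a(t)g(u)=0,\qquad \varphi(\xi):=\frac{\xi}{\sqrt{1-\xi^2}},
\end{equation}
has a positive $T$-periodic solution. The differential operator is the one-dimensional mean curvature operator of Minkowski space, $a(t)$ is a sign-changing $T$-periodic weight, and $g(u)$ is superlinear at zero. The model nonlinearities are
\begin{equation}\label{models}
g(u)=u^p\qquad\text{and}\qquad g(u)=\frac{u^p}{1+u^{p-q}},\qquad 0\le q\le1<p.
\end{equation}
For both of them, a positive periodic solution can exist only if
\begin{equation}\tag{$a_\#$}\label{mean}
\int_0^Ta(t)\,dt<0.
\end{equation}

Boscaggin and Feltrin \cite[Theorem~1.1]{BF} considered continuous weights satisfying \eqref{mean}, with finitely many zeros in a period. They found numbers $0<\lambda_*\le\lambda^*$ such that there is no positive $T$-periodic solution for $\lambda<\lambda_*$ and there are at least two for $\lambda>\lambda^*$. From now on, $\lambda_*$ and $\lambda^*$ denote the optimal numbers with these properties. The two halves of that theorem come from unrelated estimates, and no upper bound for $\lambda^*$ in terms of $\lambda_*$ is given.

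One naturally expects $\lambda_*=\lambda^*$. The numerical diagram in \cite{BF} suggests this. Moreover, for the radial Dirichlet problem with a positive weight, Bereanu, Jebelean and Torres \cite{BJT} proved that a single threshold separates zero, at least one and at least two solutions. With a positive weight, however, a solution for one value of $\lambda$ is a lower solution for all larger values. This fails as soon as $a$ changes sign.

The indefinite problem has since been studied in several directions. Pairs of Neumann solutions for large $\lambda$ were obtained in \cite{BF2,MSZ}. Ziegele \cite{Zi} obtained them on convex domains by variational methods, for bounded weights with negative mean that are positive on an open set. Unbounded and $S$-shaped continua of solutions appear in \cite{MZS,SMY}. Super-exponential nonlinearities are treated in \cite{BFZ}, and in \cite{Xi} with an exact count for two-step weights. To our knowledge, the question whether $\lambda_*=\lambda^*$ has remained open.

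Our first result shows that the thresholds always agree up to a factor depending only on $p$, which tends to $1$ as $p\to1$. It also shows that they coincide for the simplest weights.

\begin{theorem}\label{th1}
Let $g$ be one of the functions \eqref{models}, and let $a$ be a locally integrable, sign-changing, $T$-periodic function satisfying \eqref{mean}. Then there exists $\lambda_*>0$ such that \eqref{E} has no positive $T$-periodic solution for $\lambda<\lambda_*$, at least one for $\lambda=\lambda_*$, and at least two for every
\[
\lambda\ge\frac{p+1}{2}\,\lambda_*.
\]
If moreover $a$ is even and changes sign only once in $[0,T/2]$, then there are at least two for every $\lambda>\lambda_*$.
\end{theorem}

The first part needs no assumption on the nodal set of $a$. After a translation, the second part covers the weight $\cos(t-\pi/4)-\sqrt2/2$ used in the simulations of \cite{BF}.

Our second result shows that the factor $(p+1)/2$ cannot be replaced by $1$, for any $p$. As $\lambda$ increases, all positive solutions may disappear and then reappear, as many times as one wishes.

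\begin{theorem}\label{th2}
Let $g$ be one of the functions \eqref{models}, $T>0$ and $N\ge1$. There exist an even, sign-changing, $T$-periodic trigonometric polynomial $a$ satisfying \eqref{mean}, and numbers $0<\lambda_1<\dots<\lambda_{2N}$, such that \eqref{E} has at least two positive $T$-periodic solutions for $\lambda=\lambda_1,\lambda_3,\dots,\lambda_{2N-1}$ and none for $\lambda=\lambda_2,\lambda_4,\dots,\lambda_{2N}$. In particular, $\lambda_*<\lambda^*$.
\end{theorem}

These weights satisfy all the hypotheses of \cite[Theorem~1.1]{BF}, so two distinct thresholds are unavoidable in that statement. The gaps we produce are narrow, and our weights have many humps. We do not determine the best constant in place of $(p+1)/2$, nor whether evenness can be dropped in the second part of Theorem~\ref{th1}.

The weight in Theorem~\ref{th2} is assembled from three parts. On a long, rapidly oscillating part, the equation behaves like an autonomous system with a homoclinic loop. On its left, a chain of concentrated masses offers a favourable way of entering the loop, which closes when $\lambda$ \emph{increases}. The remaining entrances are farther from the saddle. An orbit using them can make its turn in the available time only by staying deeper inside the loop. A last mass on the right is tuned so that such orbits miss the boundary condition.

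Section~\ref{s2} sets up the shooting method. Theorems~\ref{th1} and~\ref{th2} are proved, for more general $g$, in Sections~\ref{s3} and~\ref{s4}. Two appendices contain a sweeping principle and an estimate for the passage time near a saddle.

\subsection{Assumptions and notation}

We write $s(P):=\varphi^{-1}(P)=P/\sqrt{1+P^2}$, so that
\[
|s(P)|\le\min\{1,|P|\},\qquad s'(P)=(1+P^2)^{-3/2},\qquad \frac{s(P)}{s'(P)}=P(1+P^2).
\]
We also set $\Phi(\xi):=1-\sqrt{1-\xi^2}$ and $G(u):=\int_0^ug$. Throughout, we assume that for some $p>1$
\begin{equation}\tag{$g_p$}\label{gp}
g\in\mathcal C^1([0,+\infty\mathclose[),\quad g(0)=g'(0)=0,\quad 0<g'(u)\le\frac{p}{p+1}\,\frac{g(u)^2}{G(u)}\ \text{ for }u>0.
\end{equation}
Since $G(u)/g(u)\le u\to0$ as $u\to0^+$, this gives
\begin{equation}\label{gcons}
(G/g)'\ge\frac1{p+1},\qquad ug(u)\le(p+1)G(u),\qquad ug'(u)\le p\,g(u).
\end{equation}

Both functions \eqref{models} satisfy \eqref{gp}. Indeed, $k(u):=ug'(u)/g(u)$ is non-increasing with values in $\mathopen]0,p]$. Hence $g(ru)\le r^{k(u)}g(u)$ for $0<r<1$. It follows that $G\le ug/(k+1)$ and $Gg'/g^2\le k/(k+1)\le p/(p+1)$.

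We put $g(u)=0$ for $u<0$, and solutions are meant in the Carath\'eodory sense. Cauchy problems are then uniquely and globally solvable. In particular, a non-trivial non-negative periodic solution is positive.

\section{The shooting setting}\label{s2}

By a \emph{weight} on $[0,\ell]$ we mean a function $b\in L^1(0,\ell)$ with $\int_0^\ell b<0$. For $x>0$, let $u_x$ solve
\[
(\varphi(u'))'+\lambda b(t)g(u)=0,\qquad u(0)=x,\quad u'(0)=0,
\]
and set $\sigma(x):=\varphi(u_x'(\ell))$. If $u_x$ vanishes, it does so with negative slope and is affine afterwards. Thus $\sigma(x)\ge0$ implies $u_x>0$ on $[0,\ell]$. We call $b$ \emph{passive} at $\lambda$ if $\sigma(x)>0$ for all $x>0$, and \emph{active} at $\lambda$ if $\sigma(x)<0$ for some $x>0$.

We need to extend these notions to certain limits of weights. A \emph{relaxed weight} is a triple $(A,B,m)$ with $A,B\in L^\infty(0,\ell)$ and $m<0$. We associate with it the Cauchy problem
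\begin{equation}\label{rel}
\begin{cases}
u'=\bigl\langle s(\lambda g(u)Z_\pm)\bigr\rangle, & u(0)=x,\\[3pt]
w'=-\dfrac{g'(u)}{g(u)}\bigl\langle Z_\pm\, s(\lambda g(u)Z_\pm)\bigr\rangle, & w(0)=0,
\end{cases}
\end{equation}
where $Z_\pm:=w-A(t)\pm B(t)$ and $\langle\cdot\rangle$ is the mean over the two signs. Note that $w$ is non-increasing. The relaxed weight is \emph{passive} if, for every $x>0$, $u$ stays positive on $[0,\ell]$ and $w(\ell)>m$. It is \emph{active} if, for some $x>0$, $u$ stays positive and $w(\ell)<m$.

A weight $b$ corresponds to $A(t)=\int_0^tb$, $B=0$ and $m=A(\ell)$, through
\[
w-A=\frac{\varphi(u')}{\lambda g(u)}.
\]
This quotient is the variable used in \cite[Section~3]{BF}.

\begin{lemma}\label{ends}
Let $|A|+|B|\le K$ and $0<\delta<1$. There exists $\varepsilon_0>0$, depending only on $K,\ell,\delta,p$, such that if
\[
\min\{1,\lambda g(2x)\}\le\varepsilon_0x,
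\]
then the solution of \eqref{rel} satisfies $x/2\le u\le2x$ and $|w|\le\delta$ on $[0,\ell]$.
\end{lemma}

\begin{proof}
As long as these inequalities hold, we have $|Z_\pm|\le K+1$. By \eqref{gcons}, this gives $|u'|\le(K+1)\varepsilon_0x$ and $|w'|\le2p(K+1)^2\varepsilon_0$. It suffices to take $\varepsilon_0$ small.
\end{proof}

Taking $\delta<|m|$, we see that $\sigma(x)>0$ for small and for large $x$. It follows that the two definitions agree for an ordinary weight. Indeed, if $\sigma$ takes negative values, then $x_0:=\inf\{\sigma<0\}$ is positive and $\sigma(x_0)=0$. Hence $u_x>0$ for all $x$ near $x_0$, and some of these $x$ have $\sigma(x)<0$.

\begin{lemma}\label{stab}
Let $(A,B,m)$ be passive (respectively, active) at $\lambda$ for the nonlinearity $g$. Let $b_n$ be weights whose primitives $A_n(t)=\int_0^tb_n$ are uniformly bounded and satisfy $A_n(\ell)\to m$ and
\begin{equation}\label{weak}
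F(A_n)\to\langle F(A\pm B)\rangle\quad\text{weakly}^*\text{ in }L^\infty,\text{ for every }F\in\mathcal C(\R).
\end{equation}
Let $\lambda_n\to\lambda$. Let $g_n$ satisfy \eqref{gp}, with $g_n\to g$ in $\mathcal C^1_{\rm loc}(\op{0,+\infty})$ and $\sup_ng_n(u)/u\to0$ as $u\to0^+$. Then, for large $n$, $b_n$ is passive (respectively, active) at $\lambda_n$ for $g_n$.

Moreover, every relaxed weight admits such a sequence $b_n$.
\end{lemma}

\begin{proof}
Let $x_n\to x>0$, and suppose that the solution $(u,w)$ of \eqref{rel} has $u>0$ on $[0,\ell]$. On a compact neighbourhood of its range, the right-hand sides of the approximating systems are uniformly bounded and uniformly Lipschitz continuous in $(u,w)$. By the Ascoli--Arzel\`a theorem, \eqref{weak} and uniqueness, the approximating solutions starting from $x_n$ converge uniformly to $(u,w)$.

This settles the active case. In the passive case, it gives $w_n(\ell)>A_n(\ell)$ for large $n$, uniformly for $x$ in a compact subset of $\op{0,+\infty}$. Small and large $x$ are covered, uniformly in $n$, by Lemma~\ref{ends}.

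Finally, the functions $A+B\operatorname{sign}(\sin nt)$ satisfy \eqref{weak}. Approximate them within $1/n$ in $L^1$ by uniformly bounded smooth functions $A_n$ with $A_n(0)=0$ and $A_n(\ell)=m$, and take $b_n=A_n'$.
\end{proof}

In particular, for an ordinary weight both properties persist under small changes of $\lambda$ and under small $L^1$-perturbations of $b$.

\begin{lemma}\label{even}
Let $a$ be even and $T$-periodic and satisfy \eqref{mean}. Let $b$ be its restriction to $[0,T/2]$. If $b$ is passive at $\lambda$, then \eqref{E} has no positive $T$-periodic solution. If $b$ is active at $\lambda$, then \eqref{E} has at least two.
\end{lemma}

\begin{proof}
If $u$ is a positive $T$-periodic solution, then $\alpha(t):=\max\{u(t),u(-t)\}$ has one-sided derivatives $\alpha'(0)\ge0\ge\alpha'(T/2)$. By Lemma~\ref{sweep}, $b$ is not passive.

If $b$ is active, then $\sigma$ has at least two zeros. Each of them gives a positive $T$-periodic solution by reflection.
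\end{proof}

\begin{lemma}\label{glue}
Let $b_1,b_2$ be weights. Let $b$ consist of $b_1$, followed by zero on an interval of length $h$, followed by $b_2$. If $b_1$ and $b_2$ are both passive at $\lambda$, so is $b$. If one of them is active at $\lambda$, so is $b$ for all large $h$.
\end{lemma}

\begin{proof}
If both are passive, $u_x$ enters the last interval with positive value and positive slope. By Lemma~\ref{sweep} applied to $b_2$, its final slope is positive.

If $b_1$ is active, some $u_x$ leaves the first interval with negative slope. For large $h$ it vanishes in the middle interval, so $\sigma(x)<0$.

If $b_2$ is active, continuous dependence gives a solution on the last interval with positive initial value, positive initial slope and negative final slope. For large $h$, its backward continuation vanishes in the middle interval and is affine to the left of that zero. We obtain a solution on the whole interval with positive initial slope and negative final slope. By Lemma~\ref{sweep}, $b$ is active.
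\end{proof}

\section{$T$-periodic solutions: comparison of the thresholds}\label{s3}

In this section $a$ is locally integrable, sign-changing and $T$-periodic, and satisfies \eqref{mean}. Let $\mathscr L$ be the set of $\lambda>0$ for which \eqref{E} has a positive $T$-periodic solution. Define
\[
\lambda_E:=\inf\frac{\int_0^T\Phi(v')\,dt}{\int_0^Ta(t)G(v)\,dt},
\]
where the infimum is taken over the Lipschitz $T$-periodic functions $v\ge0$ with $\|v'\|_\infty<1$ and $\int_0^TaG(v)>0$. Theorem~\ref{th1} is contained in the next two statements.

\begin{theorem}\label{ratio}
Assume \eqref{gp}. Then $\mathscr L$ is closed and has a minimum $\lambda_*>0$. Equation \eqref{E} has at least two positive $T$-periodic solutions for every $\lambda>\lambda_E$, and
\[
\lambda_*\le\lambda_E<\frac{p+1}{2}\,\lambda_*.
\]
\end{theorem}

\begin{theorem}\label{sharp}
Assume \eqref{gp}. Let $a$ be even, with $a\ge0$ a.e.\ on $[0,\tau]$ and $a\le0$ a.e.\ on $[\tau,T/2]$ for some $\tau$. Then \eqref{E} has at least two positive $T$-periodic solutions for every $\lambda>\lambda_*$.
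\end{theorem}

The opposite sign pattern reduces to this one by a translation of $T/2$.

\subsection{Technical lemmas}

\begin{lemma}\label{closed}
The set $\mathscr L$ is closed in $\R$.
\end{lemma}

\begin{proof}
Let $\lambda_n\in\mathscr L$ with $\lambda_n\to\lambda\ge0$, and let $x_n$ be the maximum of a corresponding solution. Shoot over one period from a maximum point. Then $w(T)=\int_0^Ta$, so Lemma~\ref{ends} gives
\[
\min\{1,\lambda_ng(2x_n)\}>\varepsilon_0x_n,
\]
with $\varepsilon_0$ independent of $n$. Since $g'(0)=0$, it follows that $\lambda>0$ and that the $x_n$ lie in a compact subset of $\op{0,+\infty}$. By continuous dependence, a subsequence of the solutions converges to a non-trivial non-negative periodic solution.
\end{proof}

In the next lemma, the pairing of a minimizer with a mountain pass point is as in \cite{CCOO,Zi}, and the truncation of $\varphi$ is a device of the kind used in \cite{CCOO}.

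\begin{lemma}\label{two}
We have $\lambda_E<+\infty$, and \eqref{E} has at least two positive $T$-periodic solutions for every $\lambda>\lambda_E$.
\end{lemma}

\begin{proof}
Let $t_0$ be a Lebesgue point of $a$ with $a(t_0)>0$, and let $v$ be the periodic extension of $(\varepsilon-|t-t_0|/2)^+$. By \eqref{gcons}, $G(u)/u^{p+1}$ is non-increasing. Hence
\[
\int_0^TaG(v)\ge G(\varepsilon)\Bigl(\frac{4a(t_0)\varepsilon}{p+2}-o(\varepsilon)\Bigr)>0
\]
for small $\varepsilon$, and $\lambda_E<+\infty$.

Now fix $\lambda>\lambda_E$ and an admissible $v$ with $\int\Phi(v')<\lambda\int aG(v)$. Choose $R_0$ such that $(1+T/R_0)^p\int a^+<\int a^-$, and then $R>\max\{R_0+T,\|v\|_\infty\}$. Set $\tilde g(u):=g(\min\{u,R\})$ and
\[
\xi_0:=\max\{\|v'\|_\infty,\ s(\lambda\|a\|_1g(R))\}.
\]
Let $\tilde\varphi\in\mathcal C^1(\R)$ equal $\varphi$ on $[-\xi_0,\xi_0]$ and be affine on each side of this interval. Let $\tilde\Phi,\tilde G$ be the primitives of $\tilde\varphi,\tilde g$ vanishing at $0$. On $H^1_T$ consider the $\mathcal C^1$ functional
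\[
J(u):=\int_0^T\Bigl(\tilde\Phi(u')+\tfrac12(u^-)^2-\lambda a\tilde G(u)\Bigr)dt.
\]

Let $u\ne0$ be a critical point. Testing with $u^-$ gives $u\ge0$. Integrating the equation from a zero of $u'$ gives $|u'|\le\xi_0$, and uniqueness gives $u>0$. If $\mu:=\min u\ge R_0$, then \eqref{gcons} yields
\[
\tilde g(\mu)\le\tilde g(u)\le(1+T/R_0)^p\tilde g(\mu),
\]
which contradicts $\int a\tilde g(u)=0$. Hence $\max u<R$, and $u$ is a positive solution of \eqref{E}.

Write $\omega:=\max u-\min u\le\sqrt T\|u'\|_2$, and let $\bar u$ be the mean of $u$. Since $\tilde\Phi(\xi)\ge\xi^2/2$,
\[
J(u)\ge\tfrac12\|u'\|_2^2+\tfrac12\|u^-\|_2^2+\lambda\Bigl|\int a\Bigr|\tilde G(\bar u)-\lambda\|a\|_1g(R)\,\omega.
\]
So $J$ is coercive. Its derivative is the sum of a strongly monotone operator and a compact one, so $J$ satisfies the Palais--Smale condition. Thus $J$ has a global minimizer $u_1$, and $J(u_1)\le J(v)<0$.

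Finally, let $\|u\|_\infty=\rho$, with $\rho<\|u_1\|_\infty$ small. If $\max u=\rho$, then
\begin{align*}
J(u)&\ge\frac{\omega^2}{2T}+\lambda\Bigl|\int a\Bigr|G(\rho)-\lambda\|a\|_1g(\rho)\,\omega\\
&\ge\lambda\Bigl|\int a\Bigr|G(\rho)-\frac T2\lambda^2\|a\|_1^2\,g(\rho)^2.
\end{align*}
This is positive, because $g(\rho)^2=o(G(\rho))$ by \eqref{gcons}. If $\min u=-\rho$, then
\[
J(u)\ge\tfrac12\|u^-\|_{H^1}^2-\lambda\|a\|_1G(\rho)\ge c\rho^2
\]
for some $c>0$. Every path from $0$ to $u_1$ meets the set $\{\|u\|_\infty=\rho\}$. The mountain pass theorem \cite{AR} therefore gives a second critical point, at a positive level.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{ratio}]
By Lemmas~\ref{closed} and~\ref{two}, $\lambda_*=\min\mathscr L$ exists and $0<\lambda_*\le\lambda_E$. Let $u$ be a positive $T$-periodic solution for $\lambda=\lambda_*$. It is not constant, and $\xi\varphi(\xi)>2\Phi(\xi)$ for $\xi\ne0$. Multiply the equation by $G(u)/g(u)$ and integrate by parts. By \eqref{gcons},
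\[
\lambda_*\int_0^TaG(u)=\int_0^Tu'\varphi(u')\,(G/g)'(u)>\frac2{p+1}\int_0^T\Phi(u').
\]
Hence $u$ is admissible in the definition of $\lambda_E$, and $\lambda_E<\frac{p+1}2\lambda_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $b$ be the restriction of $a$ to $[0,T/2]$. By Lemma~\ref{even}, $b$ is not passive at $\lambda_*$, so $\sigma$ has a zero. Let $u>0$ be the corresponding solution and $P:=\varphi(u')$. The function $P$ vanishes at $0$ and $T/2$, is non-increasing on $[0,\tau]$, and is non-decreasing on $[\tau,T/2]$. Thus $P\le0$ and $P(\tau)<0$.

For $\lambda>\lambda_*$, define
\[
\alpha(t):=u(\tau)+\int_\tau^ts\Bigl(\frac{\lambda}{\lambda_*}P(r)\Bigr)dr.
\]
Then $\alpha'(0)=\alpha'(T/2)=0$. Moreover $\alpha'\le u'$, with strict inequality near $\tau$. Therefore $\alpha>u$ on $[0,\tau\mathclose[$ and $\alpha<u$ on $\mathopen]\tau,T/2]$. It follows that
\[
(\varphi(\alpha'))'+\lambda ag(\alpha)=\lambda a\,\bigl(g(\alpha)-g(u)\bigr)
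\]
is non-negative and not identically zero. So $\alpha$ is a lower solution but not a solution. By Lemma~\ref{sweep}, $b$ is active at $\lambda$, and Lemma~\ref{even} concludes the proof.
\end{proof}

\section{Gaps in the existence set}\label{s4}

Theorem~\ref{th2} is a special case of the following result.

\begin{theorem}\label{gaps}
Assume \eqref{gp}, and suppose that $g'(u)/u^{p-1}$ has a finite positive limit as $u\to0^+$. Then the conclusion of Theorem~\ref{th2} holds for every $T>0$ and $N\ge1$.
\end{theorem}

\subsection{Technical lemmas}

In this subsection $g(u)=u^p$. We describe \eqref{rel} in the variables $u$ and $P:=\lambda u^p(w-A)$, with the convention that $A=0$ before time $0$ and $A=m$ after time $\ell$. Thus $P$ starts from $0$, and its final value has the sign of $w(\ell)-m$. Our relaxed weights are finite strings of pieces of three kinds.
\begin{itemize}
\item An \emph{empty interval} of length $h$, on which $B=0$ and $A$ is constant. It acts by $(u,P)\mapsto(u+hs(P),P)$.
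\item An \emph{atom} of strength $c\in\R$, at which $A$ jumps by $-c$. It acts by $(u,P)\mapsto(u,P+\lambda cu^p)$.
\item An \emph{oscillating interval}, on which $B=1$ and $A'=-\gamma$. There, direct substitution turns \eqref{rel} into $u'=\partial_PH_\lambda$, $P'=-\partial_uH_\lambda$, where
\[
H_\lambda(u,P):=\Bigl\langle\sqrt{1+(P\pm\lambda u^p)^2}\Bigr\rangle-\frac{\gamma\lambda u^{p+1}}{p+1}.
\]
\end{itemize}
The function $H_\lambda$ is even in $P$, and $\partial_P^2H_\lambda>0$. We put $V_\lambda(u):=H_\lambda(u,0)$. The first lemma fixes $\gamma$.

\begin{lemma}\label{medium}
There exists $\gamma>0$ such that the following holds for all $\lambda$ near $1$.
\begin{itemize}
\item[(i)] In $\op{0,+\infty}$, $V_\lambda$ has exactly two critical points, a non-degenerate minimum $u_\lambda^-$ and a non-degenerate maximum $u_\lambda^+>u_\lambda^-$. With
\[
\Delta_\lambda:=V_\lambda(u^+_\lambda)-H_\lambda,\qquad\Omega_\lambda:=\{0<u<u_\lambda^+,\ \Delta_\lambda>0\},
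\]
the set $\Omega_\lambda$ is relatively compact in $\{u>0\}$. It is bounded by a loop homoclinic to the saddle $(u_\lambda^+,0)$, and it is filled by the closed orbits $\{\Delta_\lambda=\mathrm{const}\}$ around $(u_\lambda^-,0)$.
\item[(ii)] An orbit that starts with $P>0$ and reaches $P=0$ lies in $\Omega_\lambda$.
\item[(iii)] The function $-P/(\lambda u^p)$ attains its maximum $d_\lambda>0$ over $\overline{\Omega_\lambda}$ at exactly one point $\zeta^*_\lambda$. At this point, with $u$ and $d=d_\lambda$ held fixed,
\[
\partial_\lambda\bigl[\Delta_\lambda(u,-\lambda du^p)\bigr]>0.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $K(u):=H_\lambda(u,-\lambda du^p)$. Then $K'(u)=\lambda u^p(\omega_{d,\lambda}(u)-\gamma)$, where
\[
\omega_{d,\lambda}(u):=\frac pu\bigl\langle(1\pm d)\,s((1\pm d)\lambda u^p)\bigr\rangle.
\]
For $d=0$ we have $K=V_\lambda$ and
\[
u\,(\log\omega_{0,\lambda})'=\frac{p}{1+\lambda^2u^{2p}}-1.
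\]
So $\omega_{0,\lambda}$ has a single critical point, a non-degenerate maximum, and it tends to $0$ at both ends of $\op{0,+\infty}$. Let $u_c$ be the maximum point of $\omega_{0,1}$. Choose an open interval $I\ni u_c$ and $d_0>0$ such that $\omega_{d,\lambda}''<0$ on $I$ whenever $|d|\le d_0$ and $|\lambda-1|\le d_0$.

Let $\gamma$ increase to $\omega_{0,1}(u_c)$. Then $u_1^\pm\to u_c$, and $V_1$ converges to a strictly decreasing function. Hence $V_1(u_1^+)<V_1(0)$ eventually, and $\overline{\Omega_1}$ shrinks to the point $(u_c,0)$. We can therefore fix $\gamma$ so that (i) holds and
\[
\overline{\Omega_\lambda}\subset\{u\in I,\ |P|<\lambda d_0u^p\}
\]
for all $\lambda$ near $1$.

For (ii), at the first time when $P=0$ we have $P'=-V_\lambda'(u)\le0$. An equilibrium cannot be reached in finite time, so $V_\lambda'(u)>0$. Hence $u_\lambda^-<u<u_\lambda^+$, and the orbit lies in $\Omega_\lambda$.

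For (iii), take $d=d_\lambda$. Then $K\ge V_\lambda(u_\lambda^+)$ on $\op{0,u_\lambda^+}$, with equality at each maximizer. So each maximizer gives a local minimum of $K$ in $I$. There is at most one such minimum, because $\omega_{d,\lambda}$ is strictly concave on $I$. Finally, for every $d$,
\[
\lambda\,\partial_\lambda K-\frac up\,\partial_uK=\frac{\gamma\lambda u^{p+1}}{p(p+1)}.
\]
Apply this at the maximizer with $d=d_\lambda$, and at $u_\lambda^+$ with $d=0$; in both cases $\partial_uK=0$. The derivative in (iii) thus equals $\gamma\bigl((u_\lambda^+)^{p+1}-u^{p+1}\bigr)/(p(p+1))$, which is positive.
\end{proof}

The next lemma constructs the entrance that closes as $\lambda$ increases.

\begin{lemma}\label{string}
There exist $\hat\lambda$, as close to $1$ as we wish, and a string $\mathscr S$ of atoms and empty intervals with the following properties. Let $\zeta_\lambda(y)$ be the final point $(u,P)$ of the solution whose initial value is a fixed positive multiple of $y$.
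\begin{itemize}
\item[(i)] For $\lambda$ near $\hat\lambda$ and all $y>0$, the solution stays positive and ends with $P>0$. The final value of $u$ tends to $0$ as $y\to0$ and to $+\infty$ as $y\to+\infty$, uniformly in $\lambda$.
\item[(ii)] There is $\hat y$ with $\hat\zeta:=\zeta_{\hat\lambda}(\hat y)\in\partial\Omega_{\hat\lambda}$ such that $f(y,\lambda):=\Delta_\lambda(\zeta_\lambda(y))$ satisfies
\[
f=f_y=0,\qquad f_{yy}<0,\qquad f_\lambda<0\qquad\text{at }(\hat y,\hat\lambda).
\]
\item[(iii)] If $y\ne\hat y$ and $\zeta_{\hat\lambda}(y)\in\partial\Omega_{\hat\lambda}$, then $\zeta_{\hat\lambda}(y)$ has a smaller $u$-coordinate than $\hat\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
We proceed in four steps.

\smallskip\noindent\textit{Step 1. A fold.}
Let $\psi(y):=s(y^p)$. The function $\psi'(y)=py^{p-1}(1+y^{2p})^{-3/2}$ tends to $0$ at both ends of $\op{0,+\infty}$ and has a single critical point. Since $\psi(y)/y$ is an average of $\psi'$, we can choose $h_0$ with
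\[
\max_{y>0}\frac{\psi(y)}y<\frac1{h_0}<\max_{y>0}\psi'(y).
\]
Consider an atom of strength $-1$, an empty interval of length $h_0$, and an atom of strength $c_0$. This string sends $(y,0)$ to $(X,\Pi)$, where
\[
X(y,\lambda):=y-h_0s(\lambda y^p),\qquad\Pi(y,\lambda):=\lambda(c_0X^p-y^p).
\]
There is $\theta>0$ such that $X\ge\theta y$ for all $y>0$ and all $\lambda$ near $1$. Hence $\Pi\ge X^p$ when $c_0$ is large.

At $\lambda=1$, the function $X_y$ tends to $1$ at both ends and has exactly two zeros, both simple. Moreover,
\[
\frac{\Pi_y}{pc_0X^{p-1}}=X_y-\frac1{c_0}\Bigl(\frac yX\Bigr)^{p-1}.
\]
So, for large $c_0$, the only critical points of $\Pi(\cdot,1)$ are a non-degenerate maximum followed by a non-degenerate minimum $y_0$. Put $P_0:=\Pi(y_0,1)$. The equation $\Pi(y,1)=P_0$ has exactly one other solution, $y_1<y_0$. At both solutions $c_0X^p=P_0+y^p$, so
\begin{equation}\label{order}
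X(y_1,1)<X(y_0,1).
\end{equation}

As $c_0\to+\infty$, $y_0$ converges to the second zero of $X_y$. Thus $P_0\to+\infty$, while $\Pi_\lambda(y_0,1)/P_0$ stays bounded. We fix $c_0$ so large that
\begin{equation}\label{c0}
\Pi_\lambda(y_0,1)>-\frac{P_0(1+P_0^2)}p.
\end{equation}

\smallskip\noindent\textit{Step 2. A level that decreases quickly with $\lambda$.}
The upper half of $\partial\Omega_1$ is a graph $P=W(u)$, with $W'<0$ near the saddle. Choose $\bar u<u_1^+$ such that $W'<0$ on $[\bar u,u_1^+\mathclose[$. Put $\bar P:=W(\bar u)$ and $h:=\bar u/s(\bar P)$. At $(\bar u,\bar P)$ both partial derivatives of $H_1$ are positive. Therefore $\Delta_\lambda(hs(P),P)$ vanishes at $(P,\lambda)=(\bar P,1)$, with negative $P$-derivative. Its nearby zeros form a smooth curve $P=Q_0(\lambda)$.

Let $\nu:=2^{-p-2}/p$. For $c\ge-\nu$ and $0<\lambda\le2$, the map
\[
\Theta_{c,\lambda}(P):=P+\lambda c\,s(P)^p
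\]
is an increasing diffeomorphism of $\op{0,+\infty}$. Given $n\in\mathbb N$ and $c_1,c_2>0$, define functions of $\lambda$ by
\[
Q_{j+1}:=\Theta_{-\nu,\lambda}^{-1}(Q_j),\qquad S:=\Theta_{c_2,\lambda}^{-1}(Q_n),\qquad Q:=\Theta_{c_1,\lambda}^{-1}(S).
\]
We claim that $n,c_1,c_2$ can be chosen so that
\begin{equation}\label{Q}
Q(1)=P_0,\qquad Q'(1)<\Pi_\lambda(y_0,1).
\end{equation}

In the rest of this step, everything is evaluated at $\lambda=1$. We have $Q=P_0$ exactly when $S=S_0:=\Theta_{c_1,1}(P_0)$, and in that case
\[
Q'=\frac{S'-c_1s(P_0)^p}{1+c_1(s^p)'(P_0)}.
\]
With $S'$ replaced by $0$, the right-hand side tends to $-P_0(1+P_0^2)/p$ as $c_1\to+\infty$. By \eqref{c0}, we can fix $c_1$ so that \eqref{Q} holds whenever $S=S_0$ and $|S'|$ is small enough.

Next, $Q_{j+1}=Q_j+\nu s(Q_{j+1})^p$ gives $Q_j\ge j\nu s(\bar P)^p$. The numbers $D_j:=Q_j'-Q_j$ satisfy
\[
(1-\beta_j)D_{j+1}=D_j+\beta_jQ_{j+1},
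\]
where
\[
0<\beta_j:=\nu(s^p)'(Q_{j+1})\le\tfrac12(1+Q_{j+1}^2)^{-3/2}.
\]
The series $\sum\beta_j$ and $\sum\beta_jQ_{j+1}$ converge, so $(D_j)$ is bounded. For large $n$, choose $c_2:=(Q_n-S_0)/s(S_0)^p>0$. Then $S=S_0$ and
\[
S'=\frac{D_n+S_0}{1+c_2(s^p)'(S_0)}\longrightarrow0\qquad\text{as }n\to\infty.
\]
This proves the claim, and we fix $n$ and $c_2$ accordingly.

\smallskip\noindent\textit{Step 3. The string.}
By \emph{shrinking} a string we mean multiplying its lengths and the initial value by $\varepsilon$, and its strengths by $\varepsilon^{-p}$. This multiplies $u$ by $\varepsilon$ and leaves $P$ unchanged.

Start from the string of Step~1. Successively for $c=c_1$, for $c=c_2$, and then $n$ times for $c=-\nu$, shrink the string built so far and append an empty interval of length $1$ and an atom of strength $c$. Each such stage changes the final point by
\begin{equation}\label{stage}
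(u,P)\mapsto(\tilde u,\tilde P),\qquad\tilde u=\varepsilon u+s(P),\quad\tilde P=P+\lambda c\tilde u^p.
\end{equation}
To finish, shrink once more and append an empty interval of length $h$. This is $\mathscr S$, and
\[
\zeta_\lambda(y)=\Psi_{\varepsilon,\lambda}\bigl(X(y,\lambda),\Pi(y,\lambda)\bigr),
\]
where $\Psi_{\varepsilon,\lambda}$ is the composition of the maps \eqref{stage} and of $(u,P)\mapsto(\varepsilon u+hs(P),P)$. Its Jacobian determinant is $\varepsilon^{n+3}$. Near any point with $P>0$, it depends smoothly on all variables up to $\varepsilon=0$, where
\[
\Psi_{0,\lambda}(u,P)=(hs(P^\sharp),P^\sharp),\qquad P^\sharp:=\Theta_{-\nu,\lambda}^n\circ\Theta_{c_2,\lambda}\circ\Theta_{c_1,\lambda}(P).
\]

Let $\varepsilon\le1/4$, and suppose that $P\ge2^{-p-1}u^p>0$. This is true for $(X,\Pi)$. In \eqref{stage} we then have $(\varepsilon u)^p\le P$ and $s(P)^p\le P$, so $\tilde u^p\le2^pP$. By the choice of $\nu$,
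\[
\tilde P\ge P/2\ge2^{-p-1}\tilde u^p.
\]
By induction the solution stays positive, and its final point satisfies
\begin{equation}\label{low}
P\ge2^{-n-2}\,\Pi(y,\lambda)\ge2^{-n-2}(\theta y)^p,\qquad u\ge\varepsilon^{n+3}\theta y.
\end{equation}
Also $\zeta_\lambda(y)\to(0,0)$ as $y\to0$, uniformly in $\varepsilon$ and $\lambda$. This proves (i).

\smallskip\noindent\textit{Step 4. Choice of $\varepsilon$.}
For $(P,\lambda)$ near $(P_0,1)$, the function $\Delta_\lambda\circ\Psi_{0,\lambda}$ is the product of $Q(\lambda)-P$ and a smooth positive function. By \eqref{Q}, when $\varepsilon=0$ the four relations in (ii) hold at $(y_0,1)$. Apply the implicit function theorem to the system $f=f_y=0$ in the unknowns $(y,\lambda)$. For small $\varepsilon>0$ it gives $(\hat y,\hat\lambda)$ satisfying (ii), with $(\hat y,\hat\lambda)\to(y_0,1)$ and $\hat\zeta\to(\bar u,\bar P)$ as $\varepsilon\to0$.

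Suppose that (iii) fails, at points $y_\varepsilon\ne\hat y$, along a sequence $\varepsilon\to0$. By Step~3, the $y_\varepsilon$ are bounded and bounded away from $0$, so we may assume that they converge. The limit of $\zeta_{\hat\lambda}(y_\varepsilon)$ lies on the increasing curve $\{(hs(P),P)\}$ and on the decreasing arc $\{P=W(u),\ u\ge\bar u\}$. So it is $(\bar u,\bar P)$, and the limit of $y_\varepsilon$ is $y_0$ or $y_1$. It cannot be $y_0$: on a fixed neighbourhood of $y_0$, the function $f(\cdot,\hat\lambda)$ is strictly concave with maximum $0$ at $\hat y$. Hence $y_\varepsilon\to y_1$.

Write $\Psi=(\Psi_1,\Psi_2):=\Psi_{\varepsilon,\hat\lambda}$, and consider a fixed thin rectangle
\[
[X(y_1,1)/2,\ 2X(y_0,1)]\times[P_0-\delta,P_0+\delta].
\]
For small $\varepsilon$, the zeros of $\Delta_{\hat\lambda}\circ\Psi$ in it form a graph $P=\pi(u)$ over the whole base. The map $\Psi$ sends this graph into $\partial\Omega_{\hat\lambda}$, close to $(\bar u,\bar P)$, where $\partial\Omega_{\hat\lambda}$ is a graph $P=\hat W(u)$ with $\hat W'<0$. Put $U(u):=\Psi_1(u,\pi(u))$. Then $\partial_u\Psi+\pi'\partial_P\Psi=U'\,(1,\hat W')$, and therefore
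\[
\varepsilon^{n+3}=\det D\Psi=U'\,\bigl(\partial_P\Psi_2-\hat W'\,\partial_P\Psi_1\bigr).
\]
The last factor is positive, since $\partial_P\Psi_1$ and $\partial_P\Psi_2$ are positive for $\varepsilon=0$. So $U$ is strictly increasing. By \eqref{order}, $\zeta_{\hat\lambda}(y_\varepsilon)$ has a smaller $u$-coordinate than $\hat\zeta$, a contradiction.
\end{proof}

We can now produce one gap.

\begin{lemma}\label{onegap}
There exists $\delta_0\in\op{0,\hat\lambda}$ with the following property. For every non-empty finite set $\Lambda\subset\op{\hat\lambda-\delta_0,\hat\lambda}$, there are a weight $b$ and numbers $\lambda',\lambda''$ with
\[
\max\Lambda<\lambda'<\lambda''<\hat\lambda,
\]
such that $b$ is active at $\lambda'$ and passive at every point of $\Lambda\cup\{\lambda''\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{stab}, it is enough to find a relaxed weight with these properties.

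\smallskip\noindent\textit{Two auxiliary functions.}
Put $\hat d:=d_{\hat\lambda}$ and $\zeta^*:=\zeta^*_{\hat\lambda}$. Let $I^*$ be a small compact neighbourhood of the $u$-coordinate of $\zeta^*$, and set
\[
M(d,\lambda):=\max_{u\in I^*}\Delta_\lambda(u,-\lambda du^p).
\]
We have $M(\hat d,\hat\lambda)=0$. Near $(\hat d,\hat\lambda)$, the function $M$ is Lipschitz continuous and strictly decreasing in $d$. By Lemma~\ref{medium}(iii), it is also strictly increasing in $\lambda$.

Consider points $(u,P)$ such that
\begin{equation}\label{exit}
(u,P)\in\Omega_\lambda,\qquad P\le-\lambda du^p.
\end{equation}
By compactness and the uniqueness of $\zeta^*$, any such points tend to $\zeta^*$ as $(d,\lambda)\to(\hat d,\hat\lambda)$. Hence there is $\delta_0>0$ such that, for $|d-\hat d|<\delta_0$ and $|\lambda-\hat\lambda|<\delta_0$, \eqref{exit} implies $u\in I^*$ and
\begin{equation}\label{exit2}
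0<\Delta_\lambda(u,P)\le M(d,\lambda).
\end{equation}
We take $\delta_0$ so small that all the properties stated for parameters near $(\hat d,\hat\lambda)$ hold in this range.

Let $F(\lambda)$ be the maximum of $f(\cdot,\lambda)$ in a small fixed neighbourhood of $\hat y$. By Lemma~\ref{string}(ii), $F$ is smooth near $\hat\lambda$, with $F(\hat\lambda)=0$ and $F'(\hat\lambda)=:-2\beta<0$.

Let $\mathcal T_\lambda,\kappa,\varrho$ be as in Lemma~\ref{time}. The set
\[
Y:=\{y\ne\hat y:\ \zeta_{\hat\lambda}(y)\in\partial\Omega_{\hat\lambda}\}
\]
is compact, by Lemma~\ref{string}(i) and (ii). By Lemma~\ref{string}(iii), there is $\vartheta>0$ such that
\begin{equation}\label{theta}
\varrho(\zeta_{\hat\lambda}(y))\ge\varrho(\hat\zeta)+\vartheta\qquad\text{for all }y\in Y.
\end{equation}

\smallskip\noindent\textit{The relaxed weight.}
Fix $\eta\in\op{0,1/(4\beta)}$, to be restricted below. For small $e>0$, define $\lambda',\lambda'',d_1,d_2$ by
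\[
F(\lambda')=e,\qquad\lambda''=\lambda'+\eta e,\qquad M(d_1,\lambda')=e,\qquad M(d_2,\lambda')=(1+\eta)e.
\]
Then $\lambda'<\lambda''<\hat\lambda$ and $d_2<d_1$. As $e\to0$, we have $\lambda',\lambda''\to\hat\lambda$ and $d_1,d_2\to\hat d$. Moreover,
\begin{equation}\label{est}
F(\lambda'')\le(1-\beta\eta)e,\qquad M(d_2,\lambda'')\le(1+C\eta)e,
\end{equation}
with $C$ independent of $\eta$ and $e$. We require that
\begin{equation}\label{eta}
2\kappa(\hat\lambda)\log(1+C\eta)<\vartheta.
\end{equation}

Let $\zeta_1=\zeta_{\lambda'}(y)$ be the point realizing $F(\lambda')$, and let $\zeta_2=(u,-\lambda'd_1u^p)$ be a point realizing $M(d_1,\lambda')$. Both lie on the closed orbit $\{\Delta_{\lambda'}=e\}$ in $\Omega_{\lambda'}$. As $e\to0$, they tend to $\hat\zeta$ and $\zeta^*$ respectively. By Lemma~\ref{time}, the time from $\zeta_1$ to the first arrival at $\zeta_2$ is
\begin{equation}\label{L}
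L=2\kappa(\lambda')\log(1/e)+\varrho(\hat\zeta)+\varrho(\zeta^*)+o(1).
\end{equation}

Our relaxed weight consists of $\mathscr S$, then an oscillating interval of length $L$, then an atom of strength $d_2$. We have $m<0$. Indeed, $P>0$ and $w\le0$ at the end of $\mathscr S$, so $A<0$ there, and $A$ decreases afterwards.

At $\lambda'$, the solution through $\zeta_1$ ends with $P=\lambda'(d_2-d_1)u^p<0$. So the relaxed weight is active at $\lambda'$.

\smallskip\noindent\textit{Passivity.}
By Lemma~\ref{string}(i) and Lemma~\ref{medium}(ii), all the solutions stay positive. Indeed, on the oscillating interval either $P>0$ throughout, so that $u$ increases, or the orbit lies in $\Omega_\lambda$. If the relaxed weight is not passive at $\lambda$, then some solution satisfies \eqref{exit}, with $d=d_2$, at the end of the oscillating interval.

For $\lambda\in\Lambda$ we have $M(\hat d,\lambda)<0$, and hence $M(d_2,\lambda)<0$ for small $e$. This contradicts \eqref{exit2}, so the relaxed weight is passive on $\Lambda$.

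Now suppose that it is not passive at $\lambda''$, along a sequence $e\to0$. Let $\zeta_3=\zeta_{\lambda''}(y_e)$ and $\zeta_4$ be the corresponding points at the two ends of the oscillating interval. They lie on one orbit $\{\Delta_{\lambda''}=\tilde e\}$ in $\Omega_{\lambda''}$. By \eqref{exit2} and \eqref{est},
\[
0<\tilde e\le(1+C\eta)e,\qquad\zeta_4\to\zeta^*.
\]
By Lemma~\ref{string}(i), along a subsequence $y_e\to y_\infty\in Y\cup\{\hat y\}$.

To go from $\{P>0\}$ to $\{P<0\}$, the orbit must pass through its rightmost point. Hence $L\ge\mathcal T_{\lambda''}(\zeta_3)+\mathcal T_{\lambda''}(\zeta_4)$. We compare this with \eqref{L}, using Lemma~\ref{time} and $\kappa(\lambda'')-\kappa(\lambda')=O(e)$. The result is
\begin{equation}\label{final}
2\kappa(\lambda'')\log(e/\tilde e)+\varrho(\zeta_{\hat\lambda}(y_\infty))-\varrho(\hat\zeta)\le o(1).
\end{equation}

If $y_\infty\in Y$, this contradicts \eqref{theta} and \eqref{eta}. If $y_\infty=\hat y$, then $\tilde e\le F(\lambda'')\le(1-\beta\eta)e$, and \eqref{final} is again impossible. So the relaxed weight is passive at $\lambda''$ for all small $e$.
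\end{proof}

\subsection{Proof of Theorem~\ref{gaps}}

First let $g(u)=u^p$. We construct, by induction on $N$, a weight $b$ that is active at $\lambda_1,\lambda_3,\dots,\lambda_{2N-1}$ and passive at $\lambda_2,\lambda_4,\dots,\lambda_{2N}$, where
\[
\lambda_1<\dots<\lambda_{2N}<r\lambda_1,\qquad r:=\frac{\hat\lambda}{\hat\lambda-\delta_0}.
\]
The case $N=1$ is Lemma~\ref{onegap}.

Suppose that $b$ has been found for some $N$. By Lemma~\ref{stab}, there is $\bar\lambda\in\op{\lambda_{2N},r\lambda_1}$ such that $b$ is passive on $[\lambda_{2N},\bar\lambda]$. Apply Lemma~\ref{onegap} with $\Lambda=\{\lambda_j\hat\lambda/\bar\lambda:1\le j\le2N\}$, and multiply the resulting weight by $\hat\lambda/\bar\lambda$. We obtain a weight $\tilde b$ and numbers $\lambda_{2N+1}<\lambda_{2N+2}$ in $\op{\lambda_{2N},\bar\lambda}$. The weight $\tilde b$ is active at $\lambda_{2N+1}$ and passive at $\lambda_1,\dots,\lambda_{2N}$ and $\lambda_{2N+2}$. Joining $b$ and $\tilde b$ as in Lemma~\ref{glue}, with $h$ large, completes the induction.

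Now let $g$ be as in the statement, with $g(u)\sim cu^p$ as $u\to0^+$. The functions $g_\varepsilon(v):=g(\varepsilon v)/(c\varepsilon^p)$ satisfy \eqref{gp}. As $\varepsilon\to0$, they converge to $v^p$ in the sense required in Lemma~\ref{stab}. So, for small $\varepsilon$, the weight $b$ has the same $2N$ properties for $g_\varepsilon$.

The substitution $u(t)=\varepsilon v(t/\varepsilon)$ transfers these properties to the nonlinearity $g$ and the weight $b(t/\varepsilon)/(c\varepsilon^{p+1})$ on $[0,\varepsilon\ell]$. Take $\varepsilon\ell<T/2$ and extend this weight by zero to $[0,T/2]$, which does not change $\sigma$. By Lemma~\ref{stab}, we may then replace it by a polynomial in $\cos(2\pi t/T)$ that is close to it in $L^1(0,T/2)$.

This polynomial is the required $a$. It has negative mean, and Lemma~\ref{even} gives the stated existence and non-existence. It changes sign because a positive periodic solution exists. \qed

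\appendix

\section{A sweeping principle}

The following is a version of Serrin's sweeping argument (see \cite{Sa}). We use the notation of Section~\ref{s2}. A \emph{lower solution} is a function $\alpha\in\mathcal C^1([0,\ell])$ such that $|\alpha'|<1$, $\varphi(\alpha')$ is absolutely continuous, and $(\varphi(\alpha'))'+\lambda bg(\alpha)\ge0$ a.e.

\begin{lemma}\label{sweep}
Let $b$ be a weight that is not active at $\lambda$. Let $\alpha=\max\{\alpha_1,\alpha_2\}$, where $\alpha_1,\alpha_2$ are lower solutions, possibly equal. Suppose that $\max\alpha>0$ and that the one-sided derivatives satisfy $\alpha'(0)\ge0\ge\alpha'(\ell)$. Then $\alpha=u_x$ for some $x>0$ with $\sigma(x)=0$.
\end{lemma}

\begin{proof}
Consider the set of $x>0$ such that $u_x\le\alpha$ somewhere. It is non-empty by Lemma~\ref{ends}, and bounded because $u_x\ge x-\ell$. Let $x$ be its supremum. Then $u_x\ge\alpha$, with equality at some $t_0$.

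Choose $i$ with $\alpha_i(t_0)=\alpha(t_0)$ and, if $t_0$ is an endpoint, also $\alpha_i'(t_0)=\alpha'(t_0)$. The function $v:=u_x-\alpha_i$ is non-negative, and $v(t_0)=v'(t_0)=0$. At an endpoint, the last equality follows from $u_x'(0)=0$, $u_x'(\ell)\ge0$ and the assumptions on $\alpha'$.

The function $z:=\varphi(u_x')-\varphi(\alpha_i')$ satisfies $z(t_0)=0$ and $z'\le C|b|v$. Moreover, $v'=kz$ with $0<k\le1$. On either side of $t_0$ it follows that
\[
v(t)\le C\ell\,\Bigl|\int_{t_0}^t|b|\,v\Bigr|.
\]
By Gronwall's lemma, $v\equiv0$. Thus $\alpha=u_x$, and $0\le\sigma(x)=\varphi(\alpha'(\ell))\le0$.
\end{proof}

\section{The passage time near the saddle}

We record the classical logarithmic estimate in the form needed above. We use the notation of Lemma~\ref{medium}. For $\zeta\in\Omega_\lambda$ with $P\ne0$, let $\mathcal T_\lambda(\zeta)$ be the time between $\zeta$ and the rightmost point of its orbit, measured along the half-orbit that contains $\zeta$.

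\begin{lemma}\label{time}
There exist a smooth positive function $\kappa(\lambda)$ and a continuous function $\varrho$ on $\partial\Omega_{\hat\lambda}\cap\{P\ne0\}$ such that
\[
\mathcal T_\lambda(\zeta)=\kappa(\lambda)\log\frac1{\Delta_\lambda(\zeta)}+\varrho(\zeta_0)+o(1)
\]
whenever $\lambda\to\hat\lambda$ and $\Omega_\lambda\ni\zeta\to\zeta_0\in\partial\Omega_{\hat\lambda}\cap\{P\ne0\}$. The function $\varrho$ depends only on the $u$-coordinate, and it is strictly decreasing in it.
\end{lemma}

\begin{proof}
By symmetry we may assume $P>0$. Near the saddle, set
\[
\xi:=\operatorname{sign}(u_\lambda^+-u)\sqrt{V_\lambda(u_\lambda^+)-V_\lambda(u)},\qquad\eta:=\operatorname{sign}(P)\sqrt{H_\lambda(u,P)-V_\lambda(u)}.
\]
These are smooth coordinates, depending smoothly on $\lambda$, and $\Delta_\lambda=\xi^2-\eta^2$. Along the flow in $\Omega_\lambda$ we have $|\eta'|=\xi/j(\xi,\eta,\lambda)$, with $j$ smooth and positive.

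Fix a small $\delta>0$ and put $j_0(\lambda):=j(0,0,\lambda)$. On the orbit $\{\Delta_\lambda=e\}$, where $\xi=\sqrt{e+\eta^2}$, the time from $\eta=\delta$ to $\eta=0$ is
\[
\int_0^\delta\frac{j}{\xi}\,d\eta=j_0(\lambda)\operatorname{arsinh}\frac{\delta}{\sqrt e}+\int_0^\delta\frac{j-j_0(\lambda)}{\xi}\,d\eta.
\]
The last integrand is bounded, so its integral converges as $(e,\lambda)\to(0,\hat\lambda)$. The time from $\zeta$ to the transversal $\{\eta=\delta\}$ converges to the corresponding time from $\zeta_0$ along the loop. This gives the formula, with $\kappa=j_0/2$.

Finally, the difference between two values of $\varrho$ is the travel time between the two points along the upper half of the loop, on which $u$ is strictly increasing.
\end{proof}

\end{document}
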